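\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf The bidirectional short pulse equation\\ is integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the integrability of the short pulse equation (SPE) does not depend on the unidirectional approximation. For one Kerr-type nonlinearity, the Maxwell wave equation with Drude dispersion is integrable for any number of field components, and the scalar and vector SPEs are its limits. First, we construct its Lax pair. Second, we transform it into the wave map equation for hyperbolic space. Third, we prove that its solutions are global when two conserved energies are less than 8, and that this threshold is sharp. Fourth, we show that no other analytic nonlinearity gives the scalar equation a higher symmetry of any order.
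\end{abstract}

\section{Introduction}

Sch\"afer and Wayne \cite{SW} obtained the short pulse equation (SPE)
\begin{equation}\label{spe}
U_{\xi\tau}=U+\tfrac16\left(U^3\right)_{\xi\xi}
\end{equation}
by keeping only one direction of propagation in the Maxwell wave equation
\begin{equation}\label{max}
\bigl(\mathcal D(u)\bigr)_{tt}-u_{xx}+u=0 .
\end{equation}
Here $u$ is the electric field, the last term is the Drude dispersion, and $\mathcal D(u)=u+\mathrm{const}\cdot u^3$. Sakovich and Sakovich \cite{SS} found a Lax pair of the SPE, which had also occurred in geometry \cite{R}, and transformed the SPE into the sine-Gordon equation. Later work produced integrable vector SPEs \cite{M,F}, a classification of polynomial generalizations \cite{HNW}, and sufficient conditions for global existence \cite{PS} and for wave breaking \cite{LPS}. All these equations are unidirectional. They are asymptotic models, and the SPE has been justified on finite intervals of $\tau$ \cite{PSch}.

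Here we remove the unidirectional approximation. We exhibit an integrable $n$-component wave equation of the type \eqref{max}, which we call the bidirectional SPE (BSPE). Section~\ref{s2} gives its Lax pair, and Section~\ref{s3} transforms it into the wave map equation. Both results of \cite{SS} are limits of the case $n=1$. In Section~\ref{s4} we find the sharp energy threshold for global existence. In Section~\ref{s5} we prove that the nonlinearity is unique; in particular, the purely cubic law $\mathcal D(u)$ is not integrable. Section~\ref{s5a} concludes.

The closest earlier work is that of Baran and Marvan \cite{BM} on Weingarten surfaces. After a change of the dependent variable, the scalar BSPE is the Gauss equation 6a of their Table~1. They give a zero-curvature representation for it and identify the surfaces as Beltrami's involutes of surfaces of constant curvature. Thus the scalar equation, its integrability and its geometric link with the sine-Gordon equation are not new; see also \cite{BM1,CCT} for related scalar equations. What is new, to our knowledge, is the integrable system for $n\ge2$, the identification of this family as a parent of the SPEs, and Theorems~\ref{t3} and~\ref{t4}, which are new for $n=1$ as well. For comparison, general quasilinear Klein--Gordon equations on the line are known to have a lifespan of order $\epsilon^{-4}$ for smooth enough Sobolev data of size $\epsilon$ \cite{HIT}, while the global results \cite{D,St} need localized data. The BSPE is global for all small data in $H^2\times H^1$.

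We take the BSPE in the form
\begin{equation}\label{b}
\Delta\equiv\left(f^2u_t\right)_t-u_{xx}+u=0,\qquad f=(1-u\cdot Cu)^{-1}>0,
\end{equation}
where $u(x,t)\in\R^n$ and $C$ is any constant symmetric matrix. For $n=1$ and $C=1$, this is \eqref{max} with
\[
\mathcal D(u)=\tfrac12\Bigl(\frac{u}{1-u^2}+\operatorname{artanh}u\Bigr)=u+\tfrac23u^3+O(u^5).
\]
The scaling
\begin{equation}\label{sc}
\xi=(x-t)/\varepsilon,\qquad \tau=\varepsilon x/2,\qquad u=\varepsilon U/2
\end{equation}
turns \eqref{b}, with no terms neglected, into
\[
U_{\xi\tau}+\tfrac14\varepsilon^2U_{\tau\tau}=U+\bigl(\varepsilon^{-2}(f^2-1)U_\xi\bigr)_\xi .
\]
This family is regular at $\varepsilon=0$, where it becomes
\begin{equation}\label{vspe}
U_{\xi\tau}=U+\tfrac12\bigl((U\cdot CU)\,U_\xi\bigr)_\xi .
\end{equation}
The system \eqref{vspe} contains the SPE \eqref{spe}, Matsuno's multi-component SPE \cite{M} and Feng's complex SPE \cite{F}. As in those models, for $n\ge2$ the nonlinear current $f^2u_t$ is in general not the time derivative of a function of $u$.

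\section{Zero-curvature representation}\label{s2}

We look for a representation $D_tX-D_xT+[X,T]=0$ of the BSPE, that is, for a Lax pair $\Psi_x=X\Psi$, $\Psi_t=T\Psi$. Write vectors of $\R^{n+2}$ as $a=(a_0,a_1,a')$ with $a'\in\R^n$, and put
\[
\la a,b\ra=-a_0b_0+a_1b_1+a'\cdot Cb',\qquad (a\wedge b)\,v=\la b,v\ra a-\la a,v\ra b .
\]
The key step is to join the coordinate $x$ to the field:
\begin{equation}\label{Y}
w=(\cosh x,\sinh x,u),\qquad Y=\sqrt f\,w,\qquad \la Y,Y\ra=-1 .
\end{equation}
Consider the matrices
\[
P=Y\wedge Y_x=f\,w\wedge w_x,\qquad Q=Y\wedge Y_t=f\,w\wedge w_t .
\]
Since $Y_x$ and $Y_t$ are orthogonal to $Y$, we have $[P,Q]=Y_x\wedge Y_t$. Also $(f^2w_t)_t-w_{xx}=-w+(0,0,\Delta)$. Hence, for every function $u$,
\begin{equation}\label{PQ}
P_t-Q_x=-2[P,Q],\qquad (fQ)_t-(P/f)_x=w\wedge(0,0,\Delta).
\end{equation}
The last matrix sends $(1,0,0)$ to $(0,0,\Delta)\cosh x$, so it vanishes only if $\Delta=0$.

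Following the construction known for sigma models \cite{P,ZM}, we combine the two relations \eqref{PQ} with constant coefficients:
\begin{equation}\label{XT}
X=(1+k)P+mfQ,\qquad T=(1+k)Q+mP/f .
\end{equation}
This gives
\[
D_tX-D_xT+[X,T]=(k^2-m^2-1)[P,Q]+m\,w\wedge(0,0,\Delta).
\]
The first term disappears for
\begin{equation}\label{km}
k=\tfrac12(\mu^{-1}+\mu),\qquad m=\tfrac12(\mu^{-1}-\mu).
\end{equation}

The explicit dependence on $x$ is inessential. Let $K=(1,0,0)\wedge(0,1,0)$. The gauge transformation $\Psi\mapsto e^{-xK}\Psi$ amounts to replacing $w,w_x,w_t$ by $(1,0,u)$, $(0,1,u_x)$, $(0,0,u_t)$ and subtracting $K$ from $X$. After that, $X=kK$ at $u=0$, and this matrix has the eigenvalues $\pm k$. Therefore $\mu$ cannot be removed by a gauge transformation which is a function of $u$ and its derivatives, regular at $u=0$.

For $n=1$ and $C=1$, one can use $2\times2$ matrices instead:
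\begin{equation}\label{22}
\begin{split}
X&=\frac12\begin{pmatrix}k\sqrt f& f(ku_x+mfu_t)-\sqrt f\,u\\ f(ku_x+mfu_t)+\sqrt f\,u&-k\sqrt f\end{pmatrix},\\
T&=\frac12\begin{pmatrix}m/\sqrt f&kfu_t+mu_x\\ kfu_t+mu_x&-m/\sqrt f\end{pmatrix}.
\end{split}
\end{equation}
Indeed, $df/du=2uf^2$ and $k^2-m^2=1$ show that $D_tX-D_xT+[X,T]$ has zero diagonal and both off-diagonal entries equal to $m\Delta/2$. In the variables \eqref{sc}, the Lax matrices are $-\varepsilon T$ and $2(X+T)/\varepsilon$. If $\mu=4\lambda/\varepsilon$ and $\varepsilon\to0$, they tend to
\[
\begin{pmatrix}\lambda&\lambda U_\xi\\ \lambda U_\xi&-\lambda\end{pmatrix},\qquad
\begin{pmatrix}\frac\lambda2U^2+\frac1{4\lambda}&\frac\lambda2U^2U_\xi-\frac12U\\[3pt] \frac\lambda2U^2U_\xi+\frac12U&-\frac\lambda2U^2-\frac1{4\lambda}\end{pmatrix},
\]
which are precisely the matrices of \cite{SS}. We have proved the following.

\begin{theorem}\label{t1}
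For every $n$, every symmetric $C$ and every $\mu\ne0,\pm1$, the BSPE \eqref{b} is equivalent to the zero-curvature condition for the matrices \eqref{XT}, \eqref{km}. For $n=1$ and $C=1$ it also has the Lax pair \eqref{22}, whose unidirectional limit is the Lax pair of the SPE.
\end{theorem}

\section{Equivalence transformation}\label{s3}

In this section and the next one, $C$ is the identity matrix. Then $|u|<1$, and $Y$ lies in the hyperbolic space $\mathbb H^{n+1}=\{\la Y,Y\ra=-1,\ Y_0>0\}$. The form $\la\cdot,\cdot\ra$ is positive on vectors orthogonal to $Y$, and $|\cdot|$ denotes their length.

Introduce the operators
\[
D_\pm=D_x\pm fD_t,\qquad \Box h=(h_x/f)_x-(fh_t)_t .
\]
For any positive function $f$ they satisfy
\begin{equation}\label{DD}
D_\mp D_\pm=f\,\Box+(f_x/f)D_\pm .
\end{equation}
By \eqref{PQ}, the BSPE says that $Y\wedge\Box Y=0$, that is, $\Box Y$ is parallel to $Y$. Put
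\begin{equation}\label{rho}
\rho_\pm=|D_\pm Y|=\bigl(f+f|D_\pm u|^2+f^2(u\cdot D_\pm u)^2\bigr)^{1/2}\ge1 .
\end{equation}
Applying \eqref{DD} to $Y$ and taking the product with $D_\pm Y$, we get $D_\mp\rho_\pm=(f_x/f)\rho_\pm$. These are the conservation laws $(\rho_\pm)_t=\pm(\rho_\pm/f)_x$. They define new independent variables by
\begin{equation}\label{y}
dy_\pm=\tfrac12\rho_\pm\,(dx\pm dt/f),\qquad \partial_\pm\equiv\partial/\partial y_\pm=\rho_\pm^{-1}D_\pm .
\end{equation}
Now \eqref{DD} shows that $\partial_+\partial_-Y$ is parallel to $Y$. The coefficient is found from $\la Y,Y\ra=-1$:
\begin{equation}\label{wm}
\partial_+\partial_-Y=cY,\qquad c=\la v_+,v_-\ra,\qquad v_\pm=\partial_\pm Y,\qquad |v_\pm|=1 .
\end{equation}
This is the wave map equation for $\mathbb H^{n+1}$ in Pohlmeyer's normalization \cite{P}.

Conversely, given a solution of \eqref{wm}, define
\begin{equation}\label{inv}
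\begin{split}
&f=Y_0^2-Y_1^2,\qquad x=\operatorname{artanh}(Y_1/Y_0),\qquad u=Y'/\sqrt f,\\
&dt=f\,(\partial_+x\,dy_+-\partial_-x\,dy_-).
\end{split}
\end{equation}
The last form is closed, because $f\partial_\pm x=Y_0\partial_\pm Y_1-Y_1\partial_\pm Y_0$. Where $\partial_+x\,\partial_-x\ne0$, the functions $x,t$ are local coordinates and $\partial_\pm=(\partial_\pm x)D_\pm$. By \eqref{DD}, the operator $\partial_+\partial_--f(\partial_+x)(\partial_-x)\Box$ is then a multiple of $D_+$ and also a multiple of $D_-$, so it is zero. Hence $\Box Y$ is parallel to $Y$, and $u$ solves the BSPE.

For $n=1$ it is convenient to use the angles $\psi,\phi_\pm\in(-\pi/2,\pi/2)$:
\begin{equation}\label{ang}
u=\sin\psi,\qquad \tan\phi_\pm=D_\pm\psi,\qquad z=\phi_+-\phi_- .
\end{equation}
Then $1/\rho_\pm=\cos\psi\cos\phi_\pm$, and the BSPE takes the form $D_\mp\phi_\pm=\tan\psi$. In the variables $y_\pm$ we have
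\begin{equation}\label{sys}
\partial_\pm\psi=\cos\psi\sin\phi_\pm,\qquad \partial_\mp\phi_\pm=\sin\psi\cos\phi_\mp,
\end{equation}
\begin{equation}\label{xt}
\partial_\pm x=\cos\psi\cos\phi_\pm,\qquad \partial_\pm t=\pm\cos\phi_\pm/\cos\psi .
\end{equation}
From \eqref{sys},
\[
\partial_+\partial_-\phi_\pm=\cos^2\psi\sin\phi_\pm\cos\phi_\mp-\sin^2\psi\sin\phi_\mp\cos\phi_\pm ,
\]
and subtraction gives the sine-Gordon equation
\begin{equation}\label{sg}
\partial_+\partial_-z=\sin z .
\end{equation}
Conversely, for a given $z$, the relations \eqref{sys}, \eqref{xt} with $\phi_+=\phi_-+z$ prescribe both derivatives of $\psi,\phi_-,x,t$. The cross derivatives of $\psi,x,t$ agree identically, and those of $\phi_-$ agree by \eqref{sg}. So this system is locally solvable, and it yields a solution of the BSPE as long as the three angles stay in $(-\pi/2,\pi/2)$.

In the limit $\varepsilon\to0$ of \eqref{sc}, we get $D_+u\to0$ and $D_-u\to U_\xi$, whence
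\[
\cos z\to(1+U_\xi^2)^{-1/2},\quad \tfrac\varepsilon2\,dy_+\to d\tau,\quad
\tfrac2\varepsilon\,dy_-\to(1+U_\xi^2)^{1/2}\bigl(d\xi+\tfrac12U^2d\tau\bigr).
\]
This is the transformation of \cite{SS}.

\begin{theorem}\label{t2}
The transformation \eqref{Y}, \eqref{y} sends every smooth solution of the BSPE to a solution of the wave map equation \eqref{wm}. It is locally inverted by \eqref{inv} wherever $\partial_+x\,\partial_-x\neq0$. For $n=1$, the formulas \eqref{y}, \eqref{ang} relate the BSPE with the sine-Gordon equation \eqref{sg}.
\end{theorem}

\section{Global solutions}\label{s4}

The transformation of Section~\ref{s3} degenerates when $\rho_+$ or $\rho_-$ becomes infinite. Let us find when this can happen in the Cauchy problem
\begin{equation}\label{data}
(u,u_t)|_{t=0}=(u_0,u_1)\in H^s(\R)\times H^{s-1}(\R),\qquad \sup|u_0|<1,
\end{equation}
where $s\ge2$ is an integer.

With $J=(D_x^2-1)^{-1}(f^2u_t)$ and $H=J_x$, the BSPE is the symmetric hyperbolic system
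\[
f^2u_t=H_x-J,\qquad H_t=u_x,\qquad J_t=u ,
\]
and the Lipschitz norms of $H$ and $J$ are bounded by a multiple of $\sup|f^2u_t|$. The standard theory \cite{K}, \cite[Ch.~10]{BS} therefore gives the following. There is a unique maximal solution, continuous in $t$ with values in $H^s\times H^{s-1}$. It depends continuously on the data, and it is smooth if \eqref{data} holds for all $s$. It continues past any finite time up to which $f$, $u_x$ and $u_t$ remain bounded. By \eqref{rho}, it is enough to bound $\rho_\pm$.

First, we need two conserved energies. Let the solution be smooth. The curvature vectors $\kappa_\pm=\partial_\pm v_\pm-Y$ are orthogonal to $Y$ and $v_\pm$. From \eqref{wm},
\[
\partial_\pm c=\la\kappa_\pm,v_\mp\ra,\qquad \partial_\mp\kappa_\pm=(\partial_\pm c)Y+cv_\pm-v_\mp ,
\]
so that $\partial_\mp|\kappa_\pm|^2=-2\partial_\pm c$. Thus the forms
\[
\Omega_\pm=|\kappa_\pm|^2dy_\pm+2(1-c)\,dy_\mp
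\]
are closed, and their integrals over a line $t=\mathrm{const}$ are conserved. On such a line $dy_\pm=\frac12\rho_\pm dx$. The projection $\nabla v_\pm$ of $D_xv_\pm$ orthogonal to $Y$ equals $\frac12\rho_\pm\kappa_\pm$. The integrals are therefore
\begin{equation}\label{E}
\E_\pm=\int_\R\Bigl(\frac{2}{\rho_\pm}|\nabla v_\pm|^2+\frac{\rho_\mp}{2}|v_+-v_-|^2\Bigr)dx .
\end{equation}
The vectors $e^{-xK}\nabla v_\pm$ and $e^{-xK}(v_+-v_-)$ are smooth in $u,u_x,u_t$, affine in $u_{xx},u_{xt}$, and zero at $u=0$. Hence $\E_\pm$ are finite and continuous on the set \eqref{data} with $s=2$, and they vanish at the origin.

Second, we estimate $\rho_\pm$ by completing a square, in the manner of Bogomolny \cite{Bog}. For $\iota=\pm1$, take the null vector $\ell=(1,-\iota,0)$ and put
\[
h=-\la Y,\ell\ra=\sqrt f\,e^{\iota x},\qquad \nu=Y-\ell/h,\qquad b_\pm=\partial_\pm\ln h=\la v_\pm,\nu\ra .
\]
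The vector $\nu$ is a unit vector orthogonal to $Y$. We have
\[
\partial_+b_+=\la\kappa_+,\nu\ra+1-b_+^2,\qquad \partial_-b_+=c-b_+b_-,
\]
and so
\[
\Omega_++4\,db_+=\bigl|\kappa_++2(\nu-b_+v_+)\bigr|^2dy_++\bigl(|v_++v_-|^2-4b_+b_-\bigr)dy_- .
\]
Both coefficients are nonnegative, since $|v_++v_-|^2\ge(b_++b_-)^2$. Moreover,
\[
b_+=\bigl(\iota+\tfrac12D_+\ln f\bigr)/\rho_+\to\iota\qquad\text{as }|x|\to\infty .
\]
At a fixed time, integrate over $(-\infty,x)$ for $\iota=1$ and over $(x,\infty)$ for $\iota=-1$:
\[
4\bigl(1-b_+|_{\iota=1}\bigr)\le\int_{-\infty}^x\Omega_+,\qquad
4\bigl(1+b_+|_{\iota=-1}\bigr)\le\int_x^\infty\Omega_+ .
\]
The two values of $b_+$ differ by $2/\rho_+$. Adding the inequalities, and then reversing time, we obtain
\begin{equation}\label{key}
8\,(1-1/\rho_\pm)\le\E_\pm\qquad\text{at every point.}
\end{equation}
By approximation with smooth data, the conservation of $\E_\pm$ and the bound \eqref{key} hold for all data \eqref{data}. Hence the solution is global if $\E_+<8$ and $\E_-<8$. The same number 8 is known as a threshold for the elastic energy of open curves in the hyperbolic plane \cite{Sch}.

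Third, we show that 8 cannot be increased. It suffices to take $n=1$, because the other components can be set to zero. In the orthonormal frame
\[
e=(\sinh x,\cosh x,0),\qquad e'=(\tan\psi\cosh x,\ \tan\psi\sinh x,\ \sec\psi)
\]
we have $v_\pm=e\cos\phi_\pm+e'\sin\phi_\pm$. The part of $de'$ orthogonal to $Y$ is $e\tan\psi\,dx$. Therefore $|\kappa_-|=|\partial_-\phi_--\sin\psi\cos\phi_-|$ and
\begin{equation}\label{E1}
\E_\pm=\int_\R\Bigl(2\cos\psi\cos\phi_\pm\,(D_x\phi_\pm-\tan\psi)^2+\frac{1-\cos z}{\cos\psi\cos\phi_\mp}\Bigr)dx .
\end{equation}
Initial data are specified by functions $\psi,\phi_\pm$ subject to $2\psi_x=\tan\phi_++\tan\phi_-$. For
\begin{equation}\label{ext}
\psi=0,\qquad \phi_+=-\phi_-=\arcsin\bigl(e^{-|x|}\sin\theta\bigr),\qquad 0\le\theta<\pi/2,
\end{equation}
the integrand in \eqref{E1} is $4\sin\phi_+|D_x\phi_+|$. Thus $\E_\pm=8(1-\cos\theta)$, and \eqref{key} is an equality at $x=0$.

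Let $\theta=\pi/2-\delta$ with $\delta$ small, and let $0<\eta<\delta/2$. Cut the data \eqref{ext} at $x=0$ and insert an interval. Parametrize its left half by $\zeta\in[0,2\delta]$, setting
\[
dx=\cos\phi_+\,d\zeta,\qquad \phi_-=-\theta,\qquad \phi_+=\theta+\min(\zeta,\ 2\delta-\zeta,\ \delta-\eta).
\]
The constraint then reads
\[
\frac{d\psi}{d\zeta}=\frac{\sin(\phi_+-\theta)}{2\sin\delta}\in[0,\tfrac12],\qquad \psi|_{\zeta=0}=0 .
\]
Place the origin at $\zeta=2\delta$ and define the right half by $\psi(-x)=\psi(x)$, $\phi_\pm(-x)=-\phi_\mp(x)$. The three angles are Lipschitz, and the new data lie in $H^2\times H^1$.

On the left half, $0\le\psi\le\delta$, $|d\phi_+/d\zeta|\le1$ and $\cos\phi_+\le\cos\phi_-$. Hence both integrands in \eqref{E1}, taken with respect to $d\zeta$, are bounded by an absolute constant. The reflection interchanges them. So $\E_\pm\le8+O(\delta)$ uniformly in $\eta$. Since $d\psi/d\zeta\ge1/4$ on $[\delta/2,\delta]$, at $\zeta=\delta$ we have $\delta/8\le\psi\le\delta/2$ and $\phi_+=\pi/2-\eta$. By approximation, there are smooth compactly supported data with $\E_\pm\le8+O(\delta)<9$ such that, at some point $x_0$,
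\[
\delta/10<\psi<\delta,\qquad |\phi_-|<\pi/2-\delta/2,\qquad \phi_+>\pi/2-2\eta .
\]

Suppose that their solution is global. Follow the characteristic $y_+=\mathrm{const}$ from $(x_0,0)$, where we set $y_-=0$, in the direction of increasing $y_-$. Complete any segment of it by two half-lines $t=\mathrm{const}$ to a path from $x=-\infty$ to $x=+\infty$. The integral of $\Omega_-$ over this path is $\E_-$, and each of the three parts contributes a nonnegative amount. Thus $\int|\kappa_-|^2dy_-<9$ on the segment.

For $0\le y_-\le l$, the angle $\psi$ therefore changes by at most $l$, by \eqref{sys}, and $\phi_-$ changes by at most $3\sqrt l+l$. Choose $l$, depending only on $\delta$, so that $l\le\delta/20$ and $3\sqrt l+l\le\delta/4$. By \eqref{xt}, the value $y_-=l$ is reached in finite time. On the way,
\[
\partial_-\phi_+=\sin\psi\cos\phi_-\ge\sin(\delta/20)\sin(\delta/4).
\]
If $2\eta<l\sin(\delta/20)\sin(\delta/4)$, then $\phi_+$ exceeds $\pi/2$, which contradicts \eqref{ang}. So the solution is not global, and we arrive at the following result.

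\begin{theorem}\label{t3}
Let $n\ge1$ and let $C$ be the identity matrix. If the data \eqref{data} satisfy $\E_+<8$ and $\E_-<8$, then the solution of the BSPE exists for all $t\in\R$, and
\[
\sup_{x,t}\rho_\pm\le\frac{8}{8-\E_\pm}.
\]
The hypothesis holds in a neighborhood of zero in $H^2\times H^1$, and the bound is attained at every energy level below $8$. For every $\epsilon>0$ there are smooth compactly supported data with $\E_\pm<8+\epsilon$ for which $\rho_+$ or $\rho_-$ becomes unbounded in finite time.
\end{theorem}

\section{Symmetry classification}\label{s5}

It remains to see whether another nonlinearity could be integrable. Consider the scalar equation
\begin{equation}\label{gen}
\left(f(u)^2u_t\right)_t-u_{xx}+u=0,
\end{equation}
where $f$ is any positive analytic function on an interval containing $0$, normalized by $f(0)=1$. This is \eqref{max} with $\mathcal D'=f^2$. The variables $u$, $p_j=D_+^ju$ and $q_j=D_-^ju$ ($j\ge1$) are coordinates on the prolonged equation. A \emph{higher symmetry} is a smooth function $F$ of finitely many of them, defined on some open set, which satisfies
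\begin{equation}\label{lin}
D_t^2(f^2F)-D_x^2F+F=0
\end{equation}
and depends on some $p_j$ or $q_j$ with $j\ge2$. We put no bound on its order. As in the Zhiber--Shabat classification \cite{ZS}, we study the leading coefficient of $F$.

Write $p=p_1$, $q=q_1$, $g=f'/(2f)$ and $\omega=f_x/f=g(p+q)$. Equations \eqref{gen} and \eqref{DD} give
\[
D_-p=u+gp(p-q),\quad D_+q=u+gq(q-p),\quad [D_-,D_+]=\omega(D_+-D_-).
\]
It follows by induction that $D_-p_j=A_j+qB_j$, where $A_j$ and $B_j$ are analytic functions of $u,p_1,\dots,p_j$. Namely, $A_1=u+gp^2$, $B_1=-gp$, and
\begin{align*}
A_{j+1}&=D_+A_j+uB_j+gp\,(p_{j+1}-A_j),\\
B_{j+1}&=D_+B_j-2gpB_j+g\,(p_{j+1}-A_j),
\end{align*}
since the terms with $q^2$ cancel. In particular,
\[
A_2=3gpp_2+(1-2gu)p+(g'-g^2)p^3,\qquad B_2=-(g'-g^2)p^2-gu .
\]
The recursion also shows that
\begin{equation}\label{gam}
\partial(D_-p_j)/\partial p_j=\gamma_j\equiv(j+1)\omega-3gq .
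\end{equation}
At the origin, $A_j$ and $B_j$ vanish, and the linear part of $A_j$ is $p_{j-1}$, where $p_0=u$.

Let $F$ be a higher symmetry. Reversing time if necessary, we may assume that its highest argument among the $p_j$ is $p_N$ with $N\ge2$. Equation \eqref{lin} can be written as
\[
D_-D_+F=g(2p-q)(D_+-D_-)F+\bigl(1+D_t^2(f^2)\bigr)F .
\]
Differentiate it with respect to $p_{N+1}$ and use \eqref{gam}. For $W=\partial F/\partial p_N$ this gives $D_-W=-N\omega W$. On an open set where $W\ne0$, the function $r=-N^{-1}\ln|W|$ thus satisfies $D_-r=\omega$. It cannot depend on the $q_j$, for otherwise $D_-r$ would contain some $q_j$ with $j\ge2$. Consequently,
\begin{equation}\label{AB}
Ar=gp,\quad Br=g,\qquad A=\sum_{j=1}^NA_j\partial_{p_j},\quad B=\partial_u+\sum_{j=1}^NB_j\partial_{p_j}.
\end{equation}

Next, we show that \eqref{AB} also has an analytic solution near the origin. Treat $r$ as one more coordinate, and consider the Lie algebra generated by the analytic vector fields $A+gp\,\partial_r$ and $B+g\,\partial_r$. These fields are tangent to the graph of our solution and to its shifts in $r$. So the algebra has rank at most $N+1$ on an open set, and hence everywhere, by analyticity. On the other hand, $A$ vanishes at the origin, and its linear part gives
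\[
(\operatorname{ad}A)^jB=(-1)^j\partial_{p_j}\quad\text{at the origin},\qquad 0\le j\le N .
\]
Near the origin, the algebra therefore spans an involutive distribution of rank $N+1$ transversal to $\partial_r$. The Frobenius theorem provides the required solution, which we again call $r$. The same brackets show that any function annihilated by $A$ and $B$ near the origin is constant.

Suppose that the highest argument of $r$ is $p_j$ with $j\ge2$. Differentiating $D_-r=\omega$, we get $D_-r_{p_j}=-\gamma_jr_{p_j}$. Since $D_-\ln f=2gq$, the product $r_{p_j}e^{(j+1)r}f^{-3/2}$ is annihilated by $D_-$. It is therefore a nonzero constant, and $r_{p_j}(0)\ne0$. The linear part of $Ar=gp$ is
\[
\sum_{i\ge1}r_{p_i}(0)\,p_{i-1}=g(0)\,p_1 ,
\]
which forces $j=2$ and $g(0)\ne0$. Then $e^{3r}f^{-3/2}$ is a constant multiple of $p_2+h(u,p)$ with an analytic function $h$, and $D_-(p_2+h)=3gp\,(p_2+h)$. This splits into
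\begin{gather*}
(u+gp^2)h_p-3gph+(1-2gu)p+(g'-g^2)p^3=0,\\
h_u-gph_p=(g'-g^2)p^2+gu .
\end{gather*}
Expand $h=\sum h_i(u)p^i$. The terms with $p,p^3,p^5$ in the first equation and with $1,p^2,p^4$ in the second one give
\begin{gather*}
3gh_0=1+2u(h_2-g),\qquad g'-g^2=gh_2-4uh_4,\qquad gh_4=-6uh_6,\\
h_0'=gu,\qquad h_2'=2gh_2+g'-g^2,\qquad h_4'=4gh_4 .
\end{gather*}
Hence $h_4(0)=0$, so $h_4=0$, and then $g'=g(g+h_2)$ and $h_2'=3gh_2$. Differentiating the expression for $3gh_0$, we find
\[
3g-h_2+u\,(2h_2^2-4gh_2+3g^2)=0 .
\]
The derivative of this relation at $u=0$ is $2(h_2-g)^2+4g^2=0$, which contradicts $g(0)\ne0$.

Thus $r=r(u,p)=\sum r_i(u)p^i$. The term with $p$ in $Ar=gp$ and the term with $p^2$ in $Br=g$ give
\[
2ur_2=g,\qquad r_2'=2gr_2 .
\]
So $r_2=\sigma f/2$ with a constant $\sigma$, and $f'=2\sigma uf^2$. This means that $1/f=1-\sigma u^2$.

Conversely, let $1/f=1-\sigma u^2$. With $\rho=(f+\sigma f^2p^2)^{1/2}$ and $\chi=fp/\rho$, a direct calculation gives the identity
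\[
D_t\rho-D_x(\rho/f)=\sigma\chi\Delta .
\]
The characteristic of a conservation law satisfies the adjoint linearized equation \cite{O}, which here is $f^2D_t^2\chi-D_x^2\chi+\chi=0$; for $\sigma=0$ this holds trivially. Applying $D_t^2$ shows that $F=D_t^2\chi$ solves \eqref{lin}. This is a third-order symmetry, the bidirectional counterpart of the one used in \cite{SS}.

\begin{theorem}\label{t4}
The equation \eqref{gen} has a higher symmetry if and only if $1/f=1-\sigma u^2$ for some constant $\sigma$, that is, if and only if it is linear or is the scalar BSPE. In particular, the Maxwell equation \eqref{max} with $\mathcal D(u)=u+\beta u^3$, $\beta\ne0$, has no higher symmetry.
\end{theorem}

\section{Conclusion}\label{s5a}

The SPE and its vector versions \eqref{vspe} are unidirectional limits of one integrable wave equation, the BSPE. Its Lax pair and its equivalence to wave maps hold for any number of components, and in the scalar case they reduce to the two results of \cite{SS}. The equivalence also gives global solutions up to a sharp energy threshold, with no weights imposed on the data. Among the scalar equations \eqref{max} with an analytic law, higher symmetries single out the BSPE, which differs from the Kerr model only from the fifth order in the field. The limit $\varepsilon\to0$ has been taken here in the equations, the Lax pair and the transformation. We have not studied the convergence of solutions, nor the borderline case $\max\E_\pm=8$.

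\end{document}
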